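# Generic dynamics and formation of excited states for $u_{tt}-\Delta u+u-u^3=0$ in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a generic finite energy solution of the focusing cubic Klein–Gordon equation in $\mathbb R^3$ either scatters or blows up in finite time. The energy is arbitrary and no symmetry is assumed. Generic means open and dense with respect to the spacetime $L^4\cap L^\infty$ norm of the free evolution. We also prove that every excited state, radial or not, is the final state of a solution which consists only of radiation in the remote past. Both results rest on explicit high frequency waves which act on the solution as an external force.

## 1. Introduction

Consider the Cauchy problem
$$u_{tt}-\Delta u+u=u^3,\qquad \vec u(0):=(u,u_t)(0)=f\in\mathcal H:=H^1(\mathbb R^3)\times L^2(\mathbb R^3),\tag{1.1}$$
for real $u$. It is locally well-posed and conserves the energy $E=\frac12\|\vec u\|_{\mathcal H}^2-\frac14\|u\|_4^4$. In forward time the data fall into three sets:

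- $\mathcal S$: the solution *scatters*, i.e., it approaches a free Klein–Gordon wave in $\mathcal H$;
- $\mathcal B$: the solution blows up in finite time;
- $\mathcal T$: the solution is global and does not scatter.

A *bound state* is a nonzero $\phi\in H^1$ with $-\Delta\phi+\phi-\phi^3=0$. The positive one is the *ground state* $Q$, and those which change sign are *excited states*. All of them lie in $\mathcal T$. Coffman [Co] proved in 1972 that $Q$ is unique. In 2021, Cohen, Li and Schlag [CLS] did the same for the first twenty radial excited states, as a step toward understanding their role in the dynamics. In 2024, Tang [Ta] obtained uniqueness for any number of zeros.

The dynamics is understood at low energies. Below $E(Q)$ the set $\mathcal T$ is empty, by Payne, Sattinger [PS] and Ibrahim, Masmoudi, Nakanishi [IMN]. Slightly above $E(Q)$, Nakanishi and Schlag [NS1, NS2] showed that $\mathcal T$ is a hypersurface separating $\mathcal S$ from $\mathcal B$. Gómez and Krieger [GK] recently gave a quantitative description near this threshold. With a damping term, Burq, Raugel and Schlag [BRS] proved that all global radial solutions converge to equilibria.

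For (1.1) at the energies of excited states, much less is known. Global solutions are bounded, by Cazenave [Ca], and $\mathcal T$ contains the multi-solitons of Côte and Martel [CM]. The computations of Donninger and Schlag [DS] show a complicated boundary of $\mathcal S$. One expects $\mathcal T$ to be thin at all energies. The natural proof would go through soliton resolution, as in [JLSX] for a different equation. For (1.1), however, even stable time-periodic solutions have not been excluded. Our main result avoids any classification of $\mathcal T$.

Let $Sg$ be the free wave with data $g$, and set
$$\|g\|_X=\|Sg\|_{L^4(\mathbb R^{1+3})}+\|Sg\|_{L^\infty(\mathbb R^{1+3})}\in[0,\infty].$$

**Theorem 1.** *With respect to the distance $\|f-f'\|_X$ on $\mathcal H$, the sets $\mathcal S$ and $\mathcal B$ are open and their union is dense. More precisely, for every $f\in\mathcal H$ and $\varepsilon>0$ there are Schwartz data $g$ with $\|g\|_X<\varepsilon$ and $f+g\in\mathcal S\cup\mathcal B$.*

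Thus $\mathcal T$ is closed and nowhere dense. The choice of topology matters. Our perturbations have small amplitude and small Strichartz norm, but large energy. Density in the norm of $\mathcal H$ remains open, as does soliton resolution.

Although excited states are not generic, each of them can be reached from the vacuum.

**Theorem 2.** *For every bound state $\phi$ there are a solution $\vec u\in C(\mathbb R;\mathcal H)$ of (1.1) and finite energy free waves $v_\pm$ such that*
$$\lim_{t\to-\infty}\|\vec u(t)-\vec v_-(t)\|_{\mathcal H}=0,\qquad\lim_{t\to+\infty}\|\vec u(t)-(\phi,0)-\vec v_+(t)\|_{\mathcal H}=0.$$

For $\phi=Q$ this is contained in [NS1]. To our knowledge it was not known for any excited state. Neither theorem assumes anything about the linearized operator
$$H=-\Delta+1-3\phi^2,$$
which may have a large kernel, internal modes or a threshold resonance.

## 2. Overview of approach

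### 2.1. Toy example: cooling a particle

Let $\ddot q=-\nabla W(q)+F$ and choose $F=-\alpha\dot q$. Then $\int|F|^2dt$ equals $\alpha$ times the energy lost. So a force which is arbitrarily small in $L^2_t$ can remove a fixed amount of energy from a moving particle. The reason is that work is linear in $F$, while the cost is superlinear. If the particle comes to rest at a saddle, a small kick sets it moving again.

### 2.2. Turning radiation into a force

In (1.1) we may change only the data. Write $u=z+v$, where $v$ is a rapidly oscillating free wave. On average, $(z+v)^3$ equals $z^3+Vz+F$, where $V$ and $F$ are the means of $3v^2$ and $v^3$. A wave of amplitude $A$ thus exerts a force of size $A^3$ at a cost $\int v^4$ of size $A^4$.

The potential has the larger size $A^2$, but the work it does is a time derivative. We minimize energy plus cost and pass to the limit at late times. On the limiting solutions, this time derivative yields a strict Lyapunov function. It is maximal at a bound state, and a kick gives a contradiction. For Theorem 2 we take $A$ large instead, so that $F$ dominates $V$.

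The creation of a mean field by oscillations is the rectification effect of Joly, Métivier, Rauch [JMR]. Nonlinear interactions serve as artificial sources in [KLU] and as additional controls in [AS]. The notion of passivity in Section 4 is modeled on [PW].

### 2.3. Notation

We write $P=\partial_t^2-\Delta+1$, $\mathcal H^0=L^2\times H^{-1}$, $Z=(t,x)$ and $L^pL^q=L^p_tL^q_x$. A solution is *bounded* if it is bounded in $\mathcal H$, and *entire* if it is defined for all $t\in\mathbb R$. We set $C_\tau=\{|x|<-t-\tau\}$ and call any translate of $C_0$ a *past cone*.

## 3. Analytical description of the forced dynamics

### 3.1. Basic properties of the equation

The endpoint Strichartz estimate in $L^2B^{1/6}_{6,2}\subset L^2L^8$, see [MNO, NS1], gives on any interval containing $t_0$
$$\|\vec u\|_{L^\infty\mathcal H}+\|u\|_{L^2L^8}\lesssim\|\vec u(t_0)\|_{\mathcal H}+\|Pu\|_{L^1L^2}.\tag{3.1}$$
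The left side controls $L^4L^4$ and $L^3L^6$. By Hölder and Sobolev,
$$\|u\|_{L^3L^6}^3\le\|u\|_{L^\infty L^4}\|u\|_{L^2L^8}^2,\qquad\|Sf\|_{L^3L^6}^3\lesssim\|f\|_{\mathcal H^0}^{1/4}\|f\|_{\mathcal H}^{11/4}.\tag{3.2}$$
These have the following standard consequences for $Pz=z^3+G$ with $G\in L^1L^2$.

**(S1)** A solution scatters if and only if it lies in $L^3L^6$ on its forward interval of existence. This holds if $\|S\vec z(0)\|_{L^3L^6(t>0)}+\|G\|_{L^1L^2}$ is small.

**(S2)** A global solution bounded by $M$ scatters if $\limsup_{t\to\infty}\|z(t)\|_4<c(M)$.

We also recall why $\mathcal S$ is open. We use Strichartz's estimate [St]
$$\|\vec u\|_{L^\infty(H^{1/2}\times H^{-1/2})}+\|u\|_{L^4L^4}\lesssim\|\vec u(t_0)\|_{H^{1/2}\times H^{-1/2}}+\|Pu\|_{L^{4/3}L^{4/3}}.$$
Let $u$ scatter, and let $u'$ have data $\vec u(0)+g$ with $\|Sg\|_{L^4}$ small. Splitting time into intervals where $\|u\|_{L^4}$ is small, we find that $\|u'-u\|_{L^4}$ stays small. The same estimate for $\langle\nabla\rangle^{1/2}u'$ and the fractional Leibniz rule show that $u'$ is bounded, hence global. Then $\|u'(t)\|_4$ is uniformly continuous and tends to zero, so (S2) applies.

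### 3.2. Bounds on global solutions

The next lemma is a forced version of the concavity arguments of Levine [Le] and Cazenave [Ca]. Put
$$N=\|\vec z\|_{\mathcal H}^2+\|z\|_4^4,\qquad[m]=\int\sup_{|t'-t|\le1}m(t')\,dt.$$

**Lemma 3.** *Let $z$ solve $Pz=z^3+G$ on $[0,\infty)$.*

*(a) Suppose $\|G(t)\|_2\le10^{-3}(N^{1/2}+h(t))$, where $\int_t^{t+1}h^2\le1$ for all $t$. Then $\sup_{[0,T]}\|\vec z\|_{\mathcal H}\le C(T,\|\vec z(0)\|_{\mathcal H})$.*

*(b) There is $\beta>0$ such that if $\|G(t)\|_2\le m(t)(N^{1/2}+1)$ and $[m]\le\beta$, then $E(\vec z(t))$ has a limit $E_\infty\ge-1$, and*
$$\sup_{t\ge0}\|\vec z\|_{\mathcal H}\le C(\|\vec z(0)\|_{\mathcal H}),\qquad\limsup_{t\to\infty}\|\vec z\|_{\mathcal H}\le C(E_\infty).$$
*All constants are nondecreasing in their arguments.*

*Proof.* Let $I=1+\frac12\|z\|_2^2$ and $D=I'-24E$. Then $|I'|\le N/2$, $E'=\langle G,z_t\rangle$, and
$$I''=\tfrac52\|z_t\|_2^2+\tfrac12\|z\|_{H^1}^2+\tfrac14\|z\|_4^4-3E+\langle G,z\rangle.$$
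In case (a) we have $25\|G\|_2N^{1/2}\le N/16+h^2/8$. Hence
$$\min(I'',D')\ge\tfrac94\|z_t\|_2^2+\tfrac3{16}N-3E-\tfrac18h^2\ge\tfrac94\|z_t\|_2^2+\tfrac18(N+D-h^2).\tag{3.3}$$

We claim that $D<4$ at all times. If $D(t_0)\ge4$, then $D'\ge(D-h^2)/8$ gives $D\ge2$ for $t\ge t_0$. Since $I'^2\le2I\|z_t\|_2^2$ and $N+2\ge2I\ge2$, the positive function $\psi=I^{-1/8}$ then satisfies $-\psi''\ge\frac1{64}(2-h^2)\psi$. Multiplying by $\zeta^2/\psi$ and integrating yields
$$\int(2-h^2)\zeta^2\le64\int\zeta'^2$$
for all test functions $\zeta$ on $(t_0,\infty)$. This fails for a cutoff equal to $1$ on a long interval, which proves the claim.

Integrating (3.3) now gives
$$\int_t^{t+1}N\lesssim1+\max(0,-D(t)).\tag{3.4}$$
Moreover, $n=1+\|\vec z\|_{\mathcal H}^2$ satisfies $|n'|\lesssim n(n+h^2)$. So $\sup_{[t,t+1]}n$ is bounded in terms of $\int_t^{t+1}N$. As $|D|\le13N$, iteration proves (a).

In case (b), the above applies with $h=1$. Since $N\ge-2D-48E$, (3.3) gives
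$$D'\ge-\tfrac38D-12E-1.\tag{3.5}$$
By (3.4) and (3.5),
$$\int_0^t|E'|\lesssim[m]\Big(1+|D(0)|+\sup_{[0,t]}|E|\Big).$$
For small $\beta$, the energy is therefore bounded in terms of the data and converges. Both bounds on $\vec z$ follow from (3.4) and (3.5). Finally, $D<4$ and $\limsup I'\ge0$ imply $E_\infty\ge-1$. ∎

If $u$ solves (1.1) and $v$ is a free wave, then $z=u-v$ solves $Pz=z^3+G$ with
$$\|G\|_2\le3\|v\|_\infty\|z\|_4^2+3\|v\|_\infty^2\|z\|_2+\|v\|_\infty\|v\|_4^2.$$
So (a) applies whenever $u$ is global and the spacetime $L^4$ and $L^\infty$ norms of $v$ are at most $10^{-4}$.

This shows that $\mathcal B$ is open. Indeed, let $u_n$ be global with data $f+g_n$, where $\|g_n\|_X\to0$. Then $z_n=u_n-Sg_n$ is uniformly bounded on bounded intervals, and $G_n\to0$ in $L^1_{\rm loc}L^2$. The solution with data $f$ is the limit of the $z_n$ as long as it exists, so it cannot blow up.

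### 3.3. The solution outside of a light cone

The following proof moves the cone inward in steps of fixed size, in the spirit of [DKM].

**Lemma 4.** *Let $z$ be a bounded solution of $Pz=z^3+G$ on $[0,\infty)$, with $G\in L^1L^2$. For every $R\in\mathbb R$ we have $z\in L^3L^6(|x|>t-R)$, and $\|\vec z(t)\|_{\mathcal H(|x|>t-R)}\to0$ as $t\to\infty$.*

*Proof.* Call $R$ good if, for large $t$, $z$ agrees on $|x|>t-R$ with a scattering solution of the same equation. Free waves have group velocity less than $1$, so their energy in this region tends to zero. Thus the conclusion holds for good $R$. Cutting off $\vec z(T)$ at a large radius, for large $T$, shows by (S1) and finite speed of propagation that some $R$ is good.

Let $R$ be good, let $M$ bound $\vec z$, and let $0<w<1$. Choose a radial cutoff $\zeta$ which vanishes for $|x|\le T-R-2w$, equals $1$ for $|x|\ge T-R-w$, and has $|\nabla\zeta|\le1/w$. Let $\Sigma=\{T-R-2w<|x|<T-R\}$.

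The trace of $z(T)$ on the outer boundary of $\Sigma$ tends to zero in $L^2$ as $T\to\infty$. Hence $\|z(T)\|_{L^2(\Sigma)}\lesssim wM+o(1)$. We also have $\|\varphi\|_{L^2(\Sigma)}\lesssim w^{1/2}\|\varphi\|_{H^1}$ for all $\varphi$, which bounds $\zeta z_t$ in $H^{-1}$ by duality. Therefore
$$\|\zeta\vec z(T)\|_{\mathcal H}\lesssim M+o(1),\qquad\|\zeta\vec z(T)\|_{\mathcal H^0}\lesssim w^{1/2}M+o(1).$$
By (3.2) and (S1), these data scatter if $w=w(M)$ is small and $T$ is large. So $R+w$ is good, and the lemma follows. ∎

Consequently, a bounded solution is stably determined by its values in a past cone.

**Lemma 5.** *Let $U$ be a bounded solution of $PU=U^3+G$ on $(-\infty,T)$, with $G\in L^1L^2$. If $T=\infty$, assume that $U$ scatters. Fix $R$. Suppose $V$ and $F-G$ vanish on $C_R$, and*
$$\delta=\|V\|_{L^1L^\infty}+\|F-G\|_{L^1L^2}$$
*is small in terms of $U,R,T$. Let $z$ solve $Pz=z^3+Vz+F$, and suppose that near $t=-\infty$ it is bounded and equals $U$ in $C_R$. Then $z$ exists up to time $T$, and*
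$$\|\vec z-\vec U\|_{L^\infty\mathcal H}+\|z-U\|_{L^3L^6}\le C(U,R,T)\,\delta.$$

*Proof.* The difference $d=z-U$ is supported in the complement $\Omega$ of $C_R$. By Lemma 4 with time reversed, $U\in L^3L^6(\Omega)$, $d\in L^3L^6$ near $-\infty$, and $\vec d(t)\to0$ as $t\to-\infty$. Moreover,
$$|Pd|\lesssim(1_\Omega U^2+d^2+|V|)|d|+|VU|+|F-G|.$$
Split $(-\infty,T)$ into finitely many intervals on which $\|1_\Omega U\|_{L^3L^6}$ is small. On each in turn, apply (3.1) and a continuity argument. ∎

### 3.4. Twisted beams

We need free waves of arbitrarily high frequency which stay bounded and decay in both time directions. We place Gaussian wave packets on a family of light rays that twist around each other, as in the Robinson congruence. Such rays spread out without ever meeting.

Let $\sigma=t-x_1$, $s=(t+x_1)/2$ and $x'=(x_2,x_3)$, so that $\partial_t^2-\Delta=2\partial_\sigma\partial_s-\Delta_{x'}$. Define global coordinates $(s,\xi,\eta)\in\mathbb R\times\mathbb R\times\mathbb R^2$ by
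$$x'=\eta+s\eta^\perp,\qquad\sigma=\xi+\tfrac12s|\eta|^2.$$
The lines on which $(\xi,\eta)$ is constant are light rays. For $a\in\mathbb R^2$ put
$$\Theta_a=\xi-a^\perp\!\cdot\eta+\tfrac i2|\eta-a|^2=\sigma-a^\perp\!\cdot x'+\tfrac12s|a|^2-\frac{|x'-a-sa^\perp|^2}{2(s+i)}.$$
For $k>0$, the function $(1-is)^{-1}\exp(ik\Theta_a+i\ell^2s/2k)$ is annihilated by $\partial_t^2-\Delta+\ell^2$. For $a=0$ this is a direct computation; these are the focus wave modes, cf. [Br]. General $a$ follows by a Poincaré transformation.

Fix $0\le\chi\in C_c^\infty(-\frac12,\frac12)$, equal to $1$ near $0$, and write $\chi(\xi)=\int\hat\chi(q)e^{iq\xi}dq$. Let $\ell,\nu\in(0,1]$ and $\lambda\ge1/\nu$. Given phases $\theta_a$, set
$$\Psi=\operatorname{Re}\frac1{1-is}\sum_a\sum_{j=1}^2e^{ij\theta_a}\int\hat\chi(q)\chi(q/\lambda)\exp\Big(ik\Theta_a+\frac{i\ell^2s}{2k}\Big)dq,\qquad k=j\lambda+q.\tag{3.6}$$
Here $a$ runs over the points of $(\nu\lambda)^{-1/2}\mathbb Z^2$ in the unit disk. A *beam* is a quadruple $(Z_0,\ell,A,\nu)$ with $A\in\mathbb R$. Its wave at frequency $\lambda$ is
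$$v(Z)=A\,\Psi\big((Z-Z_0)/\ell\big).$$

**Lemma 6.** *The function $v$ solves $Pv=0$ and has Schwartz data. With an absolute constant $C_0$,*
$$|v(Z)|\le C_0|A|\langle Z-Z_0\rangle^{-1},\qquad\|v(t)\|_2^2\le C_0\nu A^2,\qquad\|v\|_{L^4L^4}^4\le C_0\nu A^4.\tag{3.7}$$
*If $\tau\ge16+4|Z_0|$, then on $C_\tau$, for every $p$,*
$$|v|\lesssim_p(\lambda\tau)^{-p}|t|^{-1}+\lambda^{3/2}|t|^{-3/2}\,1_{\{|t|\ge c\lambda^2\tau\}}.\tag{3.8}$$
*The constants in (3.8) depend on the beam, but not on $\lambda$, $\tau$ or the phases.*

*Proof.* It suffices to estimate $\Psi$, with $\tau\ge8$. Let $J$ be one of the integrals in (3.6), and put $\varphi=\operatorname{Re}\Theta_a$ and $e_a=e^{-\lambda|\eta-a|^2/8}$. Then
$$|J|\lesssim e_a,\qquad\langle\eta\rangle^3\sum_ae_a\lesssim1,\qquad\int\sum_ae_a\,d\eta\lesssim\nu,\qquad\langle Z\rangle\lesssim\langle s\rangle\langle\eta\rangle^2+|\varphi|.$$

Suppose first that $|\varphi|\ge2+8|s|/\lambda^2$. Write $\hat\chi(q)=\frac1{2\pi}\int\chi(\xi')e^{-iq\xi'}d\xi'$. The phase $k(\varphi-\xi')+\ell^2s/2k$ has $k$-derivative at least $|\varphi|/4$ in modulus. Integration by parts in $k/\lambda$ gives $|J|\lesssim_p(\lambda|\varphi|)^{-p}e_a$. In the opposite case, $\langle Z\rangle\lesssim\langle s\rangle\langle\eta\rangle^2$. Summing over $a$ proves the first bound in (3.7).

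Before taking the real part, (3.6) is a superposition of the plane waves $e^{i(k\sigma+k'\cdot x'+\omega s)}$ with $\omega=(|k'|^2+\ell^2)/2k$. The amplitude is smooth, compactly supported in $k>0$ and Gaussian in $k'$, so the data are Schwartz. By Plancherel in $\xi$, the squared $L^2$ norm on $\{s=0\}$ is $O(\nu)$. The $x_1$-frequency $\omega/2-k$ has $k$-derivative at most $-1$, so the same bound holds on each slice $t=\text{const}$. This is the second bound in (3.7), and the third follows from the first two.

On $C_\tau$ we have
$$2s\xi=t^2-|x|^2+|\eta|^2\ge\tau(|t|+|x|)\ge2\tau|s|\max(1,|\eta|).$$
Hence $|\varphi|\ge\frac78\tau$, and the first case above gives the first term of (3.8). In the opposite case, $|t|\ge|s|\ge\lambda^2\tau/16$. The second $k$-derivative of the phase is $\ell^2s/k^3$, so van der Corput's lemma gives $|J|\lesssim\lambda^{3/2}|s|^{-1/2}e_a$. This yields the second term. ∎

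### 3.5. The averaged equation

Define
$$V_1=\frac{9\pi}4\,\frac{\chi(\xi)^2}{1+s^2}\,1_{|\eta|\le1},\qquad F_1=\frac{3\pi}8\,\frac{\chi(\xi)^3}{(1+s^2)^2}\,1_{|\eta|\le1},$$
and $V_\ell=V_1(\cdot/\ell)$, $F_\ell=F_1(\cdot/\ell)$. These functions are nonnegative and supported in $\big||t|-|x|\big|\le2$. They satisfy
$$\|V_\ell(t)\|_\infty+\|F_\ell(t)\|_2\lesssim\langle t\rangle^{-2},\qquad F_\ell\in L^1(\mathbb R^4).\tag{3.9}$$

A *family* $\mathbf b$ is a finite list of beams. Its wave is the sum of their waves at a common frequency $\lambda$. Its *averaged equation* is
$$Pz=z^3+Vz+F,\qquad V=\sum_{\mathbf b}\nu A^2V_\ell(\cdot-Z_0),\qquad F=\sum_{\mathbf b}\nu A^3F_\ell(\cdot-Z_0).\tag{3.10}$$

**Lemma 7.** *For every family there are frequencies $\lambda_n\to\infty$ and phases such that the waves satisfy $v_n\rightharpoonup0$, $3v_n^2\rightharpoonup V$ and $v_n^3\rightharpoonup F$, weak-$*$ in $L^\infty(\mathbb R^4)$.*

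*Proof.* Take all phases independent and uniformly distributed. Since $|\Theta_a-\xi|\le|\eta-a|+|\eta-a|^2$, we have $\Psi=\sum_a\psi_a+o(1)$ uniformly on compact sets, where
$$\psi_a=\chi(\xi)\operatorname{Re}\frac{re^{i\vartheta}+r^2e^{2i\vartheta}}{1-is},\qquad r=e^{-\lambda|\eta-a|^2/2},\qquad\vartheta=\theta_a+\lambda\operatorname{Re}\Theta_a.$$
The moments are
$$\mathbb E\psi_a=0,\qquad\mathbb E\psi_a^2=\frac{\chi^2(r^2+r^4)}{2(1+s^2)},\qquad\mathbb E\psi_a^3=\frac{3\chi^3r^4}{4(1+s^2)^2}.$$
Second and third moments of independent centered variables add. Also $\sum_ar^2\rightharpoonup\pi\nu1_{|\eta|\le1}$ and $\sum_ar^4\rightharpoonup\frac\pi2\nu1_{|\eta|\le1}$. So the expectations have the stated limits.

For almost every pair $Z,Z'$, the values $v(Z)$ and $v(Z')$ depend, up to $o(1)$, on disjoint sets of phases. By dominated convergence, the variance of $\int\zeta v^j$ tends to zero for each test function $\zeta$ and $j\le3$. Along a subsequence we therefore have almost sure convergence for a countable dense set of $\zeta$. ∎

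**Lemma 8.** *Let $v_n$ be as in Lemma 7, and let $z$ solve (3.10) on $[t_0,t_1]$. Let $u_n=v_n+z_n$ solve (1.1), where $\vec z_n(t_0)$ is bounded in $\mathcal H$ and tends to $\vec z(t_0)$ in $\mathcal H^0$. Then for large $n$, $\vec z_n$ exists and is uniformly bounded in $\mathcal H$ on $[t_0,t_1]$, and it tends to $\vec z$ uniformly in $\mathcal H^0$. If $z$ is global and scatters, then $u_n$ scatters for large $n$.*

*Proof.* The error $G_n=(z+v_n)^3-z^3-Vz-F$ is bounded in $L^\infty L^2$ and tends weakly to zero. By (3.7), its $L^1L^2$ norm on $|x|>\rho$ is uniformly small for large $\rho$. By finite speed of propagation and Rellich's theorem, its Duhamel integral tends to zero in $C([t_0,t_1];\mathcal H^0)$.

Work on the largest interval $[t_0,t_n']\subset[t_0,t_1]$ on which $\|z_n-z\|_{L^3L^6}\le1$. There $z_n$ is uniformly bounded in the norms of (3.1), and
$$P(z_n-z)=W_n(z_n-z)+G_n$$
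with $W_n$ bounded in $L^\infty L^3$. Multiplication by $W_n$ maps $L^2$ to $L^{6/5}\subset H^{-1}$. So Gronwall's inequality gives convergence in $\mathcal H^0$. By interpolation and (3.2), $\|z_n-z\|_{L^3L^6}\to0$. Hence $t_n'=t_1$ for large $n$.

If $z$ scatters, take $t_1$ large. Then $v_n$ and the free evolution of $\vec z(t_1)$ are uniformly small in $L^3L^6(t>t_1)$. The free evolution of $\vec z_n(t_1)-\vec z(t_1)$ tends to zero in this norm by (3.2). Now apply (S1). ∎

## 4. Proof of Theorem 1

### 4.1. Outline of proof

Openness was proved in Sections 3.1 and 3.2. Suppose that density fails. Then there are $f$ and $0<\varepsilon\le10^{-4}$ such that $f+g\in\mathcal T$ for all Schwartz $g$ with $\|g\|_X<2\varepsilon$. We will construct a compact set of entire solutions from which beams cannot cheaply extract energy, and show that no such set exists.

We measure a family $\mathbf b$, with wave $v$, by three quantities:
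$$|\mathbf b|_p=\limsup_{\lambda\to\infty}\,\sup_{\text{phases}}\|v\|_{L^p(\mathbb R^4)}\quad(p=4,\infty),\qquad|\mathbf b|_1=\big[\,\|V(t)\|_\infty+\|F(t)\|_2\,\big].$$
They are subadditive and translation invariant. Write $\mathbf c+Z$ for the translate of $\mathbf c$ by $Z=(t,x)$. As $t\to\infty$, (3.7) gives
$$|\mathbf b\cup(\mathbf c+Z)|_4^4\le|\mathbf b|_4^4+|\mathbf c|_4^4+o(1),\qquad|\mathbf b\cup(\mathbf c+Z)|_\infty\le\max(|\mathbf b|_\infty,|\mathbf c|_\infty)+o(1).\tag{4.1}$$
Indeed, the cross terms in $L^4$ are $O\big(\int\langle t'\rangle^{-1}\langle t'-t\rangle^{-1}dt'\big)$. The errors are uniform when the number of beams, their amplitudes and their centers are bounded.

Call $\mathbf b$ *admissible* if $|\mathbf b|_4<\varepsilon$ and $|\mathbf b|_\infty<\varepsilon$. Let $z_{\mathbf b}$ solve (3.10) with data $f$.

For admissible $\mathbf b$ and large $n$, the solutions $u_n$ with data $f+\vec v_n(0)$ are global and do not scatter. By Lemma 3(a), $u_n-v_n$ is uniformly bounded on bounded intervals. Lemma 8 then shows that $z_{\mathbf b}$ is global and does not scatter. By Lemma 3(b), applied from a late time, $z_{\mathbf b}$ is bounded and has a final energy $E_\infty(\mathbf b)\ge-1$. Set
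$$\Phi(\mathbf b)=E_\infty(\mathbf b)+K|\mathbf b|_4^4,\qquad K=2(E(f)+2)\varepsilon^{-4},$$
and let $\Phi_*\in[-1,E(f)]$ be its infimum over admissible families.

### 4.2. Passive solutions

Let $\delta=\frac12\min(\varepsilon,\beta)$. Call a family *small* if all three of its sizes are less than $\delta$. A *response system* assigns to each small family $\mathbf c$, with coefficients $V,F$, a function $U_{\mathbf c}$ such that:

- **(R1)** $U_{\mathbf c}$ is an entire solution of (3.10), bounded by a constant $M'$ fixed in Lemma 9;
- **(R2)** if the coefficients of $\mathbf c$ and $\mathbf c'$ agree in a past cone, then $U_{\mathbf c}=U_{\mathbf c'}$ there;
- **(R3)** $\displaystyle\iint(VU_{\mathbf c}+F)\,\partial_tU_{\mathbf c}\,dx\,dt+K|\mathbf c|_4^4\ge0$.

A solution of (1.1) is *passive* if it equals $U_\emptyset$ for some response system. Let $\mathcal P$ be the set of passive solutions, with the topology of $L^2_{\rm loc}(\mathbb R^4)$.

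Uniformly bounded solutions with uniformly bounded coefficients form a precompact set in this topology. For them, convergence also holds in $C_{\rm loc}(\mathbb R;L^4_{\rm loc})$ and weakly in $\mathcal H$ at each time. The equation passes to the limit, and by (3.9) so does the integral in (R3). To take limits for all $\mathbf c$ at once, we use a fixed free ultrafilter on $\mathbb N$.

**Lemma 9.** *For a suitable $M'$, the set $\mathcal P$ contains a nonzero solution.*

*Proof.* Take admissible $\mathbf b_n$ with $\Phi(\mathbf b_n)\le\Phi_*+1/n$, and put $z_n=z_{\mathbf b_n}$. Then $|\mathbf b_n|_4^4\le\varepsilon^4/2$ and $E_\infty(\mathbf b_n)\le E(f)+1$. Let $m_n(t)=\|V(t)\|_\infty+\|F(t)\|_2$ for the coefficients of $\mathbf b_n$. By Lemma 3(b), there are $M$ independent of $n$ and times $T_n$ with
$$\sup_{t\ge T_n}\|\vec z_n\|_{\mathcal H}\le M,\qquad|E(\vec z_n(T_n))-E_\infty(\mathbf b_n)|\le\tfrac1n,\qquad[1_{t\ge T_n}m_n]\le\tfrac1n.$$
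Recall that $\|\varphi\|_4^4\lesssim\sup_x\|\varphi\|_{L^4(B(x,1))}^2\|\varphi\|_{H^1}^2$. By (S2), there are $Z_n=(t_n,x_n)$, with $t_n$ as large as we like, such that
$$\|z_n(t_n)\|_{L^4(B(x_n,1))}\ge c(M)>0.\tag{4.2}$$

Write $\mathbf b_n'=\mathbf b_n\cup(\mathbf c+Z_n)$ and $z_{n,\mathbf c}=z_{\mathbf b_n'}$. Consider all small $\mathbf c$ with at most $n$ beams, whose centers and amplitudes are bounded by $n$. By (4.1), (3.9) and continuous dependence on $[0,T_n]$, we can take $t_n\ge T_n+n$ so large that for all these $\mathbf c$ the family $\mathbf b_n'$ is admissible and
$$|\mathbf b_n'|_4^4\le|\mathbf b_n|_4^4+|\mathbf c|_4^4+\tfrac1n,\qquad\|\vec z_{n,\mathbf c}(T_n)-\vec z_n(T_n)\|_{\mathcal H}\le\tfrac1n.$$

Fix a small $\mathbf c$. For large $n$, $z_{n,\mathbf c}$ is global. By Lemma 3(b), it is bounded on $[T_n,\infty)$ by a constant $M'$ depending only on $M$. Define $U_{\mathbf c}=\lim z_{n,\mathbf c}(\cdot+Z_n)$. Then (R1) holds, (R2) follows from finite speed of propagation, and $U_\emptyset\ne0$ by (4.2).

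After time $T_n$, the beams of $\mathbf b_n$ change the energy by $O(1/n)$. Thus, with $V,F$ the coefficients of $\mathbf c$,
$$\lim\big(E_\infty(\mathbf b_n')-E_\infty(\mathbf b_n)\big)=\iint(VU_{\mathbf c}+F)\,\partial_tU_{\mathbf c}.$$
Now (R3) follows from $\Phi(\mathbf b_n')\ge\Phi_*\ge\Phi(\mathbf b_n)-1/n$. ∎

**Lemma 10.** *(a) $\mathcal P$ is compact and invariant under spacetime translations.*

*(b) Let $(U_{\mathbf c})$ be a response system, and let $\mathbf c_j$ be the single beam $(0,1,A,\nu_j)$, with $C_0|A|<\delta$ and $\nu_j\to0$. If $Z_j=(t_j,0)$ and $t_j\to\infty$, then every limit of $U_{\mathbf c_j}(\cdot+Z_j)$ is passive.*

*Proof.* Translates and ultrafilter limits of response systems are response systems. This gives (a).

For (b), let $\mathbf c$ be small. Since $|\mathbf c_j|_1+|\mathbf c_j|_4\to0$, (4.1) shows that $\mathbf c_j\cup(\mathbf c+Z_j)$ is small for large $j$. The contribution of $\mathbf c_j$ to the equation and to (R3) vanishes in the limit. Hence
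$$\mathbf c\mapsto\lim_jU_{\mathbf c_j\cup(\mathbf c+Z_j)}(\cdot+Z_j)$$
is a response system. ∎

### 4.3. A Lyapunov function

For $U\in\mathcal P$ and $Z=(t,x)$ define
$$\mathcal R_\ell(Z)=\frac12\iint V_\ell(\cdot-Z)\,U^2,\qquad\mathcal Q_\ell(Z)=\iint F_\ell(\cdot-Z)\,U_t.$$
By (3.9), both are uniformly bounded and continuous, and $\partial_t\mathcal R_\ell=\iint V_\ell(\cdot-Z)UU_t$.

**Lemma 11.** *There is $c>0$ such that $\partial_t\mathcal R_\ell\ge c\,\mathcal Q_\ell^2$ for every passive solution.*

*Proof.* Let $\mathbf c$ be the single beam $(Z,\ell,A,\nu)$ with $0<C_0|A|<\delta$. It is small when $\nu$ is small. By (R2) and Lemma 5, $\vec U_{\mathbf c}(t)\to\vec U(t)$ in $\mathcal H$ for each $t$ as $\nu\to0$. Divide (R3) by $\nu A^2$, use $|\mathbf c|_4^4\le C_0\nu A^4$, and let $\nu\to0$. We obtain
$$\partial_t\mathcal R_\ell(Z)+A\,\mathcal Q_\ell(Z)+KC_0A^2\ge0.$$
By continuity this also holds for $A=0$. Take $A=-2c\,\mathcal Q_\ell(Z)$ with $c$ small. ∎

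Enumerate the pairs $(\ell_j,x_j)$ with $1/\ell_j\in\mathbb N$ and $x_j\in\mathbb Q^3$, and set
$$\Lambda(U)=\sum_j2^{-j}\mathcal R_{\ell_j}(0,x_j).$$
This function is continuous on $\mathcal P$. By Lemma 11, it is nondecreasing under forward time translation.

Suppose it is constant along some interval of times. Then $\mathcal Q_{1/n}(t,x)=0$ for those times, all $x$ and all $n$. After normalization, the $F_{1/n}$ form an approximate identity. So $U_t=0$ on that interval, and $U$ is stationary. In other words, $\Lambda$ *increases strictly along every nonstationary passive solution*.

By Lemmas 9 and 10(a), $\Lambda$ attains a positive maximum on $\mathcal P$. A maximizer is stationary and nonzero, so it is a bound state $\phi$.

### 4.4. Leaving a bound state

The last step is a standard instability argument, cf. [GS].

**Lemma 12.** *If a bound state $\phi$ is passive, then there is a nonstationary $U'\in\mathcal P$ with $\vec U'(t)\to(\phi,0)$ in $\mathcal H$ as $t\to-\infty$.*

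*Proof.* Bound states are smooth and decay exponentially, and $\langle H\phi,\phi\rangle=-2\int\phi^4<0$. So $H$ has a lowest eigenvalue $-\mu^2<0$. Its eigenfunction $Y$ is positive, and $Y\lesssim e^{-\mu'|x|}$ for every $\mu'<\sqrt{1+\mu^2}$. Fix such a $\mu'>\mu$. The integral
$$\kappa=\iint e^{-\mu t}(A^2V_1\phi+A^3F_1)\,Y\,dx\,dt$$
converges, and its coefficient of $A^3$ is positive. Fix $A$ with $C_0|A|<\delta$ and $\kappa\ne0$.

Take a response system for $\phi$, let $\mathbf c=(0,1,A,\nu)$, and put $d=U_{\mathbf c}-\phi$. Then $d=0$ on $C_2$, and
$$d_{tt}+Hd=G:=3\phi d^2+d^3+\nu\big(A^2V_1(\phi+d)+A^3F_1\big).$$
Lemma 5 gives $\|\vec d(t)\|_{\mathcal H}\lesssim\nu$ for $t\le0$. The linear flow grows at most like $e^{\mu t}$. For small $\gamma>0$, define $t_\nu$ by $\nu e^{\mu t_\nu}=\gamma$. Duhamel's formula and continuity give
$$\|\vec d(t)\|_{\mathcal H}\lesssim\nu e^{\mu t},\qquad0\le t\le t_\nu.$$

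The function $\alpha=\langle d_t+\mu d,Y\rangle$ solves $\alpha'=\mu\alpha+\langle G,Y\rangle$. For $t\le0$, the support of $d$ shows that $\alpha=O(\nu e^{\mu't})$, and that the terms of $\langle G,Y\rangle$ containing $d$ are $O(\nu^2e^{\mu't})$. For $0\le t\le t_\nu$ these terms are $O(\nu^2e^{2\mu t})$. Integrating from $-\infty$, we find as $\nu\to0$
$$\alpha(t_\nu)=\gamma\kappa+O(\gamma^2)+o(1).$$

Fix $\gamma\ll|\kappa|$, and let $U'$ be a limit of $U_{\mathbf c}(\cdot+(t_\nu,0))$. It is passive by Lemma 10(b). It satisfies $\|\vec U'(t)-(\phi,0)\|_{\mathcal H}\lesssim e^{\mu t}$ for $t\le0$, and $\vec U'(0)\ne(\phi,0)$. ∎

Apply Lemma 12 to the maximizer $\phi$. Along $U'$, the function $\Lambda$ increases strictly and tends to $\Lambda(\phi)$ as $t\to-\infty$. Hence $\Lambda(U')>\Lambda(\phi)$. This contradiction proves Theorem 1. ∎

## 5. Proof of Theorem 2

We reverse time. Thus we construct a solution which approaches $\phi$ plus a free wave as $t\to-\infty$, and which scatters as $t\to\infty$.

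### 5.1. Choosing the beams

Let $\zeta(t)$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. Choose $G\in C_c^\infty((0,1)\times\mathbb R^3)$ close in $L^1L^2$ to $P(\zeta\phi)-(\zeta\phi)^3$. Let $U$ solve $PU=U^3+G$ with $U=\phi$ for $t\le0$. Then $\vec U(1)$ is small, so $U$ scatters. Fix $R=16+4\max_{\operatorname{supp}G}|Z|$.

As $\ell\to0$, we have $G*F_\ell/\int F_\ell\to G$ in $L^1L^2$. Each convolution is a limit of Riemann sums. So $G$ is approximated in $L^1L^2$ by finite sums
$$F=\sum_ic_iF_\ell(\cdot-Z_i),\qquad Z_i\in\operatorname{supp}G,\quad c_i\ne0.$$
Write $c_i=\nu_iA_i^3$ with $|A_i|=A$ large. The resulting family has force $F$, and its potential satisfies $\|V\|_{L^1L^\infty}=O(1/A)$. Both vanish on $C_R$.

We fix such a family, close enough for Lemma 5 to apply to $U$ with $T=\infty$. Let $v=v_n$ and $\lambda=\lambda_n$ be given by Lemma 7.

### 5.2. Inside the past cone

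For $u=\phi+v+r$, equation (1.1) reads
$$r_{tt}+Hr=\mathcal N(r):=3\phi^2v+3\phi(v+r)^2+(v+r)^3.$$
We first solve this on $t\le0$ with $\mathcal N$ replaced by $1_{C_R}\mathcal N$.

The operator $H$ has finitely many eigenvalues $-\mu_j^2\le0$, with eigenfunctions $Y_j$. On their orthogonal complement it is coercive in $H^1$, so the linear flow is bounded there. We have $|Y_j|\lesssim e^{-\mu_j'|x|}$ with $\mu_j'>\mu_j$. Choose $\kappa\in(0,1)$ with $\kappa\mu_j'>\mu_j$ for all $j$. Split $C_R$ into the *near* region $|x|\le\kappa|t|$ and the remaining *far* region. We define a solution $r=\mathcal Gh$ of $r_{tt}+Hr=h$ separately for sources in the two regions.

For a near source, use the kernel $-e^{-\mu_j|t-t'|}/2\mu_j$ on the modes with $\mu_j>0$. On the rest, use Duhamel's formula from $-\infty$. Zero modes grow linearly, so
$$\|\vec r(t)\|_{\mathcal H}\lesssim\langle t\rangle^{-2}\sup_{t'}|t'|^4\|h(t')\|_2.\tag{5.1}$$

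For a far source, use Duhamel's formula from $-\infty$ on all modes. By the choice of $\kappa$, the decay of $Y_j$ beats the growth of the corresponding mode. Finite speed of propagation applies to this solution. With $D_{\tau,t}=C_\tau\cap\{t'\le t\}$, we obtain for $\tau\ge R$
$$\|\vec r(t)\|_{\mathcal H}\lesssim\|h\|_{L^1L^2(D_{R,t})},\qquad\|r(t)\|_{L^6(|x|<-t-\tau)}\lesssim\|h\|_{L^1L^2(D_{\tau,t})}.\tag{5.2}$$

On functions defined in $C_R$ we use the norm
$$\|r\|_*=\sup_{\tau\ge R,\ t\le0}(\tau^2+|t|^{2/3})\,\|r(t)\|_{L^6(|x|<-t-\tau)}.$$
Since $\|v\|_6^3\le\|v\|_\infty^2\|v\|_2$, Lemma 6 gives
$$\|v\|_{L^3L^6(D_{\tau,t})}^3\lesssim\min(\lambda^{-1}\tau^{-2},\langle t\rangle^{-1})\lesssim\frac{\lambda^{-1/3}}{\tau^2+|t|^{2/3}}.$$
By dominated convergence, also $\|v\|_{L^2L^6(C_R)}\to0$. In the near region we may take $\tau\simeq|t|$ in (3.8), so there $\|v(t)\|_6\lesssim\lambda^{-1}|t|^{-4}$ for large $\lambda$. In the far region $\phi$ decays exponentially in $|t|$. As $|\mathcal N(0)|\lesssim(\phi^2+v^2)|v|$, (5.1) and (5.2) yield
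$$\|\mathcal G(1_{C_R}\mathcal N(0))\|_*\to0.$$

Next let $\|r\|_*,\|r'\|_*\le\gamma\le1$, and put $p=|v|+|r|+|r'|$. Then
$$|\mathcal N(r)-\mathcal N(r')|\lesssim(|\phi|+p)\,p\,|r-r'|.$$
In the near region, $\|p(t)\|_6\lesssim(\gamma+o(1))t^{-2}$ and $\|(r-r')(t)\|_6\lesssim t^{-2}\|r-r'\|_*$. In the far region, $\|p\|_{L^2L^6}\lesssim\gamma+o(1)$ and $\phi\in L^2L^6$. Hence $r\mapsto\mathcal G(1_{C_R}\mathcal N(r))$ has Lipschitz constant $O(\gamma)+o(1)$.

For small $\gamma$ and large $n$ there is thus a fixed point $r_n$, and $\|r_n\|_*\to0$. The operator $\mathcal G$ defines $r_n$ on all of $t\le0$. By (5.1) and (5.2),
$$\|\vec r_n(t)\|_{\mathcal H}\le o(1)\langle t\rangle^{-2/3}.\tag{5.3}$$

### 5.3. Outside the past cone

Let $\Omega=\{t\le-T\}\setminus C_R$. We solve
$$P\rho_n=1_\Omega\big[(\phi+v_n+r_n+\rho_n)^3-\phi^3-3\phi^2r_n\big]$$
from $-\infty$ with zero data. The right side is $O(p_n^3+|\rho_n|^3)$, where $p_n=1_\Omega(|\phi|+|v_n|+|r_n|)$. For large $T$, independent of $n$, the norm $\|p_n\|_{L^3L^6}$ is small. So (3.1) gives a small solution by contraction, and it vanishes on $C_R$. Therefore
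$$u_n=v_n+z_n,\qquad z_n=\phi+r_n+\rho_n,$$
solves (1.1) for $t\le-T$, and $\vec u_n-(\phi,0)-\vec v_n\to0$ in $\mathcal H$ as $t\to-\infty$.

It remains to show that $u_n$ scatters forward. The set $\Omega_L=\{t\le-T,\ |t|+|x|\ge L\}$ contains its own causal past. Hence
$$\|P\rho_n\|_{L^1L^2(\Omega_L)}\lesssim\|p_n\|_{L^3L^6(\Omega_L)}^3,$$
which tends to zero as $L\to\infty$, uniformly in $n$. The rest of the source has bounded support. Together with (5.3), this shows that $\vec z_n(-T)$ is bounded in $\mathcal H$ and precompact in $\mathcal H^0$.

Along a subsequence, $z_n\to z$ locally on $t\le-T$. By Lemma 7, $z$ is a bounded solution of (3.10). It equals $\phi=U$ in $C_R$. By Lemma 5, $z$ is global and scatters. By Lemma 8, $u_n$ scatters for large $n$. This proves Theorem 2. ∎
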